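\documentclass[aps,prd,nofootinbib,preprint,tightenlines]{revtex4-1}
\usepackage{amsmath,amssymb,hyperref}
\newcommand{\Ms}{M_\star}
\newcommand{\Rs}{R_\star}
\newcommand{\seff}{\sigma_{\rm eff}}
\newcommand{\scap}{\sigma_{\rm cap}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}

\title{Past the Pasta:\\ Dark Matter Capture and Heating in Neutron Stars with Unknown Cores}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dark matter that scatters in an old neutron star can keep it warm enough for infrared telescopes to see. Sensitivities that do not presuppose a particular core have so far come from the crust: about $10^{-42}$~cm$^2$ for heavy dark matter, and inelastic mass splittings up to 200~MeV. We improve both. For heavy dark matter coupled to baryon number, we derive a lower bound on the capture rate in the core that requires the stellar mass and radius, but no equation of state. Within the mean-field description used for existing capture rates, it covers nucleons, hyperons, unpaired quarks, two-flavor and color-flavor-locked superconductors, and any mixture of these. For a $1.8\,M_\odot$, 12.5~km star the capture cross section is below $10^{-43}$~cm$^2$. The bound rests on a closed expression for the rate at which infalling dark matter breaks quark Cooper pairs. We also show that Fermi motion lets the crust alone capture over 70\% of incident Higgsinos at a mass splitting of 450~MeV, and makes a typical neutron core opaque at 900~MeV. The rest-target kinematics of earlier work would stop at 320 and 470~MeV under the same conditions.
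\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A neutron star accelerates halo dark matter to more than half the speed of light. If the dark matter then scatters, its kinetic energy can hold an old star at a temperature above $1000$~K~\cite{Baryakhtar}. A colder star would constrain dark matter, but only if we know that the star is able to capture it. Nearly all of the targets lie in the core, whose composition is unknown.

Earlier work has dealt with this in two ways. One is to choose an equation of state and compute the capture rate for it~\cite{BellI,BellPRL,Anzuini}. With form factors and mean fields included, this gives spin-independent sensitivities of order $10^{-44}$~cm$^2$ for specific nucleonic and hyperonic cores. The other, due to Acevedo, Bramante, Leane and Raj~\cite{Pasta}, is to discard the core. They found that the crust is sensitive to $10^{-42}$~cm$^2$ for masses of $10-10^6$~GeV, and to Higgsinos with mass splittings up to 200~MeV. One reason for discarding the core was that scattering can be forbidden in gapped quark matter, as Ref.~\cite{Bertoni} showed for slow dark matter. The effect of a quark pairing gap on capture was posed as an open question in Ref.~\cite{Tachibana}.

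Here we keep the core and bound its opacity from below. Three observations lead to our results:
\begin{enumerate}
\item Infalling dark matter crosses the core at $v\geq 2/3$. This is far above the critical velocity for pair breaking, roughly $\Delta/p_F$ for gap $\Delta$ and Fermi momentum $p_F$. Color superconductors are therefore not transparent.
\item Heavy dark matter is a static scatterer in its own rest frame. Pauli blocking is then a problem about caps on a sphere, and can be bounded for any effective mass.
\item A neutron moving toward the dark matter can excite a larger mass splitting than a neutron at rest. The gain is more than 200~MeV even in the crust.
\end{enumerate}
Pair breaking in quark matter has been studied for neutrino scattering~\cite{Carter}, and the role of Fermi motion in inelastic capture was recognized for relativistic electrons in Ref.~\cite{Alvarez}. To our knowledge the composition-independent bound, the pair-breaking rate for heavy dark matter, and the Higgsino reach found below are new.

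Section~\ref{sec:struc} lists what we assume about the star, and Section~\ref{sec:rev} reviews capture. Section~\ref{sec:core} bounds the opacity of each phase and then of the whole core. Section~\ref{sec:higgsino} treats inelastic dark matter, and Section~\ref{sec:conc} concludes. The longer derivations are in the appendices.

\section{Structure of Neutron Stars}
\label{sec:struc}

We take a cold, static, spherical star with isotropic pressure $P$, whose energy density $\varepsilon$ does not increase outward. Our benchmark is that of Ref.~\cite{Pasta},
\begin{equation}
\Ms=1.8\,M_\odot,\qquad \Rs=12.5~{\rm km},\qquad C\equiv 2G\Ms/\Rs=0.4253 .
\end{equation}
Write $g_{tt}=-\zeta^2$, so that $\zeta_R=\sqrt{1-C}=0.7581$ at the surface. Dark matter falling from the halo has local Lorentz factor $\gamma=1/\zeta$. We often use $X\equiv\gamma^2v^2=\gamma^2-1$, whose surface value is $X_R=0.740$.

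Two facts hold for every equation of state. First, the baryon chemical potential $\mu=(\varepsilon+P)/n_B$ obeys $\mu\zeta=\mu_0\zeta_R$, where $\mu_0=930.4$~MeV is its value for iron. Second, let $\cM(r)$ be the enclosed mass and $x=(\cM/\Ms)^{1/3}\geq r/\Rs$. Buchdahl~\cite{Buchdahl} showed that $r^{-1}(1-2G\cM/r)^{1/2}d\zeta/dr$ does not increase outward. It equals $G\Ms/\Rs^3$ at the surface, and integrating inward gives
\begin{equation}
\zeta(r)\leq\zeta_u(r/\Rs)\leq\zeta_u(x),\qquad \zeta_u(x)\equiv\tfrac32\zeta_R-\tfrac12\sqrt{1-Cx^2}\,.
\label{eq:buch}
\end{equation}

For the {\bf crust} we use the functional BSk21. Its base has $n_B=0.0809$~fm$^{-3}$, proton fraction $0.0335$ and $P=0.268$~MeV/fm$^3$~\cite{Pearson}. There $\mu\simeq951$~MeV, so that $r\simeq11.8$~km and the surface gravity is $g\simeq G\Ms/(r^2\zeta)=(39~{\rm km})^{-1}$. The crust holds $4\pi r^2P/(\mu g)\simeq2\times10^{55}$ baryons, about 1\% of the star. Wherever $\mu\geq946.3$~MeV, and hence throughout the core,
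\begin{equation}
v\geq 2/3,\qquad \gamma^2\geq1.8 .
\label{eq:vmin}
\end{equation}

In the {\bf core} we treat the constituents as quasiparticles in scalar and vector mean fields, as in Refs.~\cite{BellPRL,Anzuini}. Each species has a Dirac mass $m$, a Fermi momentum $p_F$, and $E_F=(m^2+p_F^2)^{1/2}$. At each radius we allow any mixture of the following:
\begin{enumerate}
\item {\bf Baryonic matter}, with any number of spin-$\frac12$ species and any masses, provided $p_F\leq0.7$~GeV and $E_F\geq0.3$~GeV. Baryon pairing gaps, a few MeV at most, are neglected. Uniform meson condensates may contribute to the mean fields.
\item {\bf Quark matter} of $u,d,s$ flavors with $n_B\geq0.32$~fm$^{-3}$, twice saturation density. Unpaired quarks may have any mass. Paired quarks are taken massless, and pair in a spin-zero channel with a common $p_F$ and $\Delta\leq0.26\,p_F$. This allows $\Delta=100$~MeV at $p_F=400$~MeV.
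\end{enumerate}
The second class includes the two-flavor superconductor and the color-flavor-locked (CFL) phase~\cite{CSC}. In the latter eight quasiparticles have gap $\Delta$, and we discard the ninth, which has gap $2\Delta$. We allow pairing to raise the density above its free value by up to the standard CFL factor $1+2\Delta^2/p_F^2$~\cite{ARRW}.

\section{Review of Dark Matter Capture and Kinetic Heating}
\label{sec:rev}

Consider the contact interaction
\begin{equation}
\mathcal{L}=G_V\,\bar\chi_2\gamma_\mu\chi_1\,J^\mu ,\qquad \sigma\equiv G_V^2m_N^2/\pi ,
\end{equation}
where $\chi_2$ is heavier than $\chi_1$ by $\delta$, and $\sigma$ is the usual per-nucleon cross section at zero momentum transfer. In Section~\ref{sec:core} we take $\delta=0$ and $J^\mu$ the baryon current, so a quark couples with strength $G_q=G_V/3$. We work in the regime $m_N\ll m_{\rm DM}\ll 1$~PeV. The deflection of the dark matter is then negligible, and a single scatter captures it.

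Define $\seff$ as the optical depth per unit proper length, divided by the target density. An orbit of optical depth $\tau$ leads to capture with probability $1-e^{-\tau}$. The stellar temperature scales as the fourth root of the captured fraction $f$ times the energy deposited per particle.

By Liouville's theorem, the local density of unscattered dark matter is proportional to $\gamma^3v$. Including time dilation, a region with $dN$ baryons produces scatters at a rate proportional to $X\seff\,dN$. In the same units, particles enter the star at the rate $\pi\Rs^2X_R$. The optical depth averaged over incident orbits is therefore
\begin{equation}
\bar\tau=\frac{1}{\pi\Rs^2X_R}\int X\,\seff\,dN .
\label{eq:taubar}
\end{equation}
For an optically thin star $f=\bar\tau$. We define the capture cross section $\scap$ by $\bar\tau=1$, which is the threshold convention of Ref.~\cite{BellI}.

\section{Dark Matter Capture and Kinetic Heating in Neutron Star Cores}
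\label{sec:core}

We first bound $\seff$ in each phase, and then integrate over the star.

\subsection{Framework for Neutron Star Cores}

Let the dark matter move along $+z$, and let a target have kinetic four-momentum $(E,{\bf k})$ in the dark matter frame. The vector mean field cancels between initial and final states. The occupation number is $n_{\bf k}=\Theta(E_F-\gamma E-\gamma vk_z)$, and the golden rule gives the rate per unit dark matter proper time,
\begin{equation}
\Gamma=4\pi G_V^2\int\frac{d^3k\,d^3k'}{(2\pi)^6}\,n_{\bf k}(1-n_{\bf k'})\,H\,\delta(E-E'-\delta),
\qquad \frac{d\tau}{d\ell}=\frac{\Gamma}{\gamma v}.
\label{eq:rate}
\end{equation}
Here $H=\frac12\sum_{\rm spins}|\langle k'|J^0|k\rangle|^2/4EE'$. For elastic scattering with vertex $F(Q)\gamma^\mu$ and momentum transfer $Q$, we have $H=F^2(1-Q^2/4E^2)$.

Appendix~\ref{app:pauli} proves the following bound, which includes Pauli blocking. Let $F$ be positive and non-increasing, and define
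\begin{equation}
\cG(\Lambda)=4\Lambda^2\int_0^1dt\;t^2(1-t^2)\,F^2(2\Lambda t).
\label{eq:G}
\end{equation}
Then
\begin{equation}
\seff\geq\frac{G_V^2}{2\pi}\cdot\frac34\int_{-1}^{1}dw\,(1-w^2)\,\cG(\Lambda_w)
\label{eq:lemma}
\end{equation}
for any choice of $\Lambda_w$ satisfying
\begin{equation}
p_F\sqrt{1-w^2}\;\leq\;\Lambda_w\;\leq\;E_w\equiv\gamma(E_F+vp_Fw).
\label{eq:window}
\end{equation}

\subsection{Scattering with Baryons}

Following Refs.~\cite{BellPRL,Anzuini} we take $F=(1+Q^2/Q_0^2)^{-2}$ with $Q_0=1$~GeV. With $z=2\Lambda/Q_0=\tan\phi$,
\begin{equation}
\cG=\frac{Q_0^2}{z}\left[a+b-\frac{a-b}{z^2}\right],\qquad
a=\frac{\phi}{16}-\frac{\sin4\phi}{64},\qquad b=\frac{\sin^32\phi}{48}.
\end{equation}
Thus $\cG(0.4~{\rm GeV})=0.0370$~GeV$^2$ and $\cG(0.7~{\rm GeV})=0.0432$~GeV$^2$. The integrand of Eq.~\eqref{eq:G} is log-concave in $(\ln\Lambda,\ln t)$, and integrating out a variable preserves log-concavity~\cite{Prekopa}. Hence $\cG\geq0.0370$~GeV$^2$ between these two points. Also $\cG/\Lambda^2$ is decreasing.

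If $E_w\geq0.4$~GeV, choose $\Lambda_w=\max(0.4~{\rm GeV},\,p_F\sqrt{1-w^2})$. Otherwise choose $\Lambda_w=E_w$. In both cases
\begin{equation}
\cG(\Lambda_w)\geq0.0370~{\rm GeV}^2\times\min\left[1,\,(E_w/0.4~{\rm GeV})^2\right].
\end{equation}
For $w\geq0$, Eq.~\eqref{eq:vmin} and $E_F\geq0.3$~GeV give $E_w\geq0.4$~GeV. For $-2/3\leq w<0$ we have $E_w\geq\gamma E_F(1-v|w|)$. This increases with $v$ when $v\geq|w|$, so it is at least $(1-2|w|/3)\times0.4$~GeV. Dropping $w<-2/3$, we obtain
\begin{equation}
\frac{\seff}{\sigma}\geq\frac{0.0370~{\rm GeV}^2}{2m_N^2}\left[\frac12+\frac34\int_0^{2/3}\!dw\,(1-w^2)\Big(1-\frac{2w}{3}\Big)^2\right]=0.0163 .
\label{eq:baryon}
\end{equation}
The bracket equals $0.777$. The bound holds species by species, so the hyperon content is irrelevant.

\subsection{Scattering with Unpaired Quarks}

For quarks $F=1$ and $\cG=8\Lambda^2/15$. Choosing $\Lambda_w=E_w$, the cross section per quark of any mass is at least $(4G_q^2/15\pi)\gamma^2(E_F^2+v^2p_F^2/5)$. By Eq.~\eqref{eq:vmin}, a species of density $n_i$ then contributes
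\begin{equation}
\frac{d\tau_i}{d\ell}\geq0.29\,\frac{G_q^2\gamma^2}{\pi}\,n_i\,(3\pi^2n_i)^{2/3}.
\label{eq:perquark}
\end{equation}
There are at most nine species, and $\sum_in_i=3n_B$. By convexity the sum is smallest for equal densities. With $\bar p=(\pi^2n_B)^{1/3}\geq289.5$~MeV, the cross section per baryon obeys
\begin{equation}
\frac{\seff}{\sigma}\geq\frac{0.29\,\gamma^2\bar p^{\,2}}{3m_N^2}\geq0.0165 .
\label{eq:quark}
\end{equation}

\subsection{Scattering with Color Superconductors}

In paired matter the dark matter creates two quasiparticles. Let $s$ be their total excitation energy in the dark matter frame, with the Doppler shift of the Fermi surface removed. Appendix~\ref{app:pair} shows that each color-flavor species contributes
\begin{equation}
\frac{d\tau_i}{d\ell}=\frac{G_q^2}{2\pi^3v^2}\int_{2\Delta}^{2\gamma vp_F-\delta}\!ds\;\beta^2
\left[s\,{\sf E}(\kappa)\,B_0+\frac{2\Delta^2}{s}\,{\sf K}(\kappa)\,(B_1-B_0)\right].
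\label{eq:pair}
\end{equation}
Here ${\sf E}$ and ${\sf K}$ are the complete elliptic integrals, $\kappa^2=1-4\Delta^2/s^2$, and
\begin{align}
\beta&=p_F-\frac{s+\delta}{2\gamma v},\qquad
B_0=(1+v^2)\Big(p_F-\frac\beta3\Big)-\frac{vs}{2\gamma},\nonumber\\
B_1&=(1-v^2)\Big(p_F-\frac\beta3\Big)+\frac{vs}{2\gamma}+\gamma vs .
\end{align}
The channel is open whenever $2\gamma vp_F>2\Delta+\delta$. This fails for the slow particles of Ref.~\cite{Bertoni}. During capture, however, $2\gamma vp_F\geq1.79\,p_F$.

Now set $\delta=0$, $s=2\gamma vp_Fy$ and $\rho=\Delta/p_F$. Then $\beta=p_F(1-y)$, and
\begin{equation}
B_0=p_F\,b(y),\qquad b(y)=\frac{2(1+v^2)+(1-2v^2)y}{3},\qquad
B_1-B_0=\frac{v}{3\gamma}\left[(3\gamma^2+2)s-4\gamma vp_F\right].
\end{equation}
As a check, the limit $\Delta\to0$ gives $G_q^2\gamma^2p_F^2(2+v^2)/5\pi$ per quark. This agrees with direct integration of Eq.~\eqref{eq:rate} for a free massless gas.

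The integrand of Eq.~\eqref{eq:pair} is non-negative, so we may keep only $y\geq y_0=0.26/\sqrt{0.8}=0.2907$. There $s\geq0.52\,p_F\geq2\Delta$. Since $4\gamma v/(3\gamma^2+2)\leq2/\sqrt{15}<0.52$, the ${\sf K}$ term is positive and can be dropped. Concavity of ${\sf E}$ in $\kappa^2$ gives ${\sf E}\geq1+0.57(1-\kappa^2)$. Hence
\begin{equation}
\frac{d\tau_i}{d\ell}\geq\frac{2G_q^2p_F^5}{\pi^3}\int_{y_0}^1dy\;y(1-y)^2\,b(y)\,(1+X)\left(1+\frac{0.57\rho^2}{Xy^2}\right).
\label{eq:pairbound}
\end{equation}
Because $\rho^2/y^2\leq0.8\leq X$, this integrand increases with $v$. We can therefore evaluate it at $v=2/3$, where $b=(26+y)/27$:
\begin{equation}
\frac{d\tau_i}{d\ell}\geq0.327\,(1+3.5\rho^2)\times\frac{1.8\,G_q^2p_F^5}{3\pi^3}.
\end{equation}
For $\rho\leq0.26$ we have $1+3.5\rho^2\geq(1+2\rho^2)^{5/3}$, which absorbs the pairing correction to the density. This is Eq.~\eqref{eq:perquark} at $\gamma^2=1.8$, with $0.29$ replaced by $0.327$. Discarding the ninth CFL quasiparticle leaves $\frac89\times0.327>0.29$. The bound $\seff\geq0.0165\,\sigma$ thus holds in paired matter too.

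\subsection{Results and Discussion}

\subsubsection{Optical depth of the core}

Every phase of Section~\ref{sec:struc}, and so every mixture, has $\seff\geq\eta\sigma$ with $\eta=0.016$. To integrate over the star, note that $n_B\geq\varepsilon/\mu$ and $2G\cM/r\geq Cx^2$. Hence
\begin{equation}
X\,dN\geq\frac{\zeta^{-1}-\zeta}{\mu_0\zeta_R}\,\frac{d\cM}{\sqrt{1-Cx^2}}.
\end{equation}
The numerator decreases with $\zeta$, so Eqs.~\eqref{eq:buch} and~\eqref{eq:taubar} give
\begin{equation}
\bar\tau\geq\frac{\eta\sigma\Ms}{\pi\Rs^2\mu_0}\int_{\rm core}3x^2\,W(x)\,dx,\qquad
W=\frac{\zeta_R}{C}\,\frac{\zeta_u^{-1}-\zeta_u}{\sqrt{1-Cx^2}}.
\label{eq:star}
\end{equation}
At $x=0,\frac14,\frac12,\frac34,1$ the weight is $W=1.66,\,1.64,\,1.58,\,1.48,\,1.32$. The integral over the whole star is $1.465$. It exceeds $1.43$ after the outermost 2\% of the mass is removed. Since $\pi\Rs^2\mu_0/\Ms=2.275\times10^{-45}$~cm$^2$, we arrive at our first main result:
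\begin{equation}
\boxed{\;\scap<1.0\times10^{-43}~{\rm cm}^2\;}
\label{eq:main}
\end{equation}
for \emph{every} core allowed in Section~\ref{sec:struc}, whatever its equation of state and phase transitions.

The result depends mildly on the inputs. For the softer form factor $Q_0^2=0.71$~GeV$^2$, the minimum of $\cG$ on the same interval is $0.029$~GeV$^2$, and the bound becomes $1.3\times10^{-43}$~cm$^2$. For quark gaps as large as $p_F/2$, Eq.~\eqref{eq:pairbound} with $y_0=0.559$ gives $4\times10^{-43}$~cm$^2$.

\subsubsection{Comparison with crust and fixed-composition results}

Equation~\eqref{eq:main} is an order of magnitude below the crust value of Ref.~\cite{Pasta}. That value was obtained with pointlike nucleons and a radial orbit, so we also estimate it in our conventions. Neglecting Pauli blocking, a crust nucleon has $\seff\simeq\sigma Q_0^2/(12m_N^2v^2)=0.21\,\sigma$. Counting all $2\times10^{55}$ crust baryons in Eq.~\eqref{eq:taubar} then gives $1.1\times10^{-42}$~cm$^2$, and the factor of ten survives.

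Equation~\eqref{eq:main} is weaker than the sensitivities of Refs.~\cite{BellPRL,Anzuini}, as it must be, since their cores are among those it covers. It shows that ignorance of the composition costs about one order of magnitude at most, where discarding the core costs two.

\section{Discovering Inelastic (Higgsino) Dark Matter}
\label{sec:higgsino}

A nearly pure Higgsino up-scatters on neutrons through the $Z$, with $G_V=G_F/\sqrt2$ and $\sigma=7.4\times10^{-39}$~cm$^2$. Terrestrial searches and solar capture~\cite{Pospelov} reach splittings below about 1~MeV. Neutron star studies have taken the neutrons to be at rest, which gives $\delta_{\max}=(\gamma-1)m_N$. This leads to the commonly used 330~MeV~\cite{BellInel,Fujiwara}. Using the speed at the stellar center, Ref.~\cite{Outside} found $260-672$~MeV for nucleonic stars of $1.4-2.2\,M_\odot$.

In the dark matter frame, however, the Fermi sea extends up to $E_{\max}=\gamma(E_F+vp_F)$. The final state at rest is empty when $v>p_F/E_F$, and then
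\begin{equation}
\delta_{\max}=\gamma(E_F+vp_F)-m\;\geq\;2\gamma vp_F .
\label{eq:dmax}
\end{equation}
The right-hand side is the endpoint found for electrons in Ref.~\cite{Alvarez}. For paired quarks, Eq.~\eqref{eq:pair} gives $2\gamma vp_F-2\Delta$. An endpoint does not by itself ensure capture, because phase space and form factors are both small near it. We therefore bound the rate, using the following quantities:
\begin{equation}
d=\delta_{\max}-\delta,\qquad E_1=m+\delta,\qquad e_1=\gamma\Big(E_1-v\sqrt{E_1^2-m^2}\Big).
\end{equation}
Keeping only the electric part of the weak current, Appendix~\ref{app:inel} shows that
\begin{equation}
H\geq H_E(Q^2)\equiv\left(1+\frac{Q^2}{0.71~{\rm GeV}^2}\right)^{-4}\left(1+\frac{Q^2}{4m^2}\right)^{-1}.
\label{eq:HE}
\end{equation}

\subsection{Scattering with the Crust}

We model the lower crust as a locally uniform neutron Fermi gas, with $p_F=260$~MeV at the base and $v=2/3$. Clustering into pasta raises the local $p_F$, but we do not use this. Hydrostatic equilibrium gives $d\ell=\ell_0\,dn_B/n_B$ with $\ell_0=(dP/dn_B)/\mu g$. We use the mean crustal slope $dP/dn_B=P/n_B=3.3$~MeV, so that $\ell_0=135$~m. For two radial crossings, Appendix~\ref{app:inel} gives
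\begin{equation}
\tau\geq0.99\times\frac{8G_V^2\ell_0}{35\pi^3}\,\frac{mE_1E_F\sqrt{2md^3}\,(E_F-e_1)^2}{X\,p_F^2}\,H_E(\bar Q^2),
\label{eq:crust}
\end{equation}
where $\bar Q^2=2[E_{\max}(m+d)-m^2]$ and all quantities refer to the base. Table~\ref{tab} evaluates this for the free neutron mass, and for $m=750$~MeV, a typical mean-field value at half saturation density.

\begin{table}[h]
\begin{tabular}{|c|c|c|c|c|c|c|c|}
\hline
$m$ & $E_F$ & $\delta_{\max}$ & $d$ & $E_F-e_1$ & $\bar Q^2$ (GeV$^2$) & $H_E$ & $\tau$\\ \hline
750 & 793.8 & 547.5 & 97.5 & 21.7 & 1.074 & 0.0170 & $>1.3$\\ \hline
939 & 974.3 & 600.8 & 150.8 & 26.3 & 1.592 & 0.00623 & $>2.7$\\ \hline
\end{tabular}
\caption{Radial optical depth of the crust for a Higgsino with $\delta=450$~MeV. Energies are in MeV.}
\label{tab}
\end{table}

Oblique orbits cross more matter than radial ones. The fraction of orbits that reach the base is $r^2X/(\Rs^2X_R)>0.98$. Hence $f>0.98\,(1-e^{-1.3})$, which is our second main result:
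\begin{equation}
\boxed{\;f>0.7\quad\text{at}\quad\delta=450~{\rm MeV},\ \text{from the crust alone.}\;}
\end{equation}
The bound on the rate only improves as $\delta$ is lowered to $(\gamma-1)m$, below which neutrons at rest can scatter. This more than doubles the crust reach of Ref.~\cite{Pasta}. It also exceeds the rest-target endpoint, which is 320~MeV at the same speed. Since $\tau$ scales roughly as $d^{7/2}$, a factor of two in the rate moves the reach by only a few tens of MeV.

We can estimate the resulting temperature. The excited state decays promptly, and a captured Higgsino keeps scattering until $\delta_{\max}=\delta$ at the base. For $m=750$~MeV this happens at $\gamma=1.26$, down from $1.34$, after 6\% of the rest energy has been released. Ref.~\cite{Pasta} found 1620~K for $f=1$ and a release of 24\%. Scaling from that value gives $T_\infty\gtrsim1000$~K. Part of the later annihilation occurs outside the star~\cite{Outside}, so we do not count annihilation heating.

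\subsection{Scattering with the Core}

A neutron core reaches further. Equation~\eqref{eq:buch} gives $\gamma\geq1.5$ for $r\leq\Rs/2$. As a representative point take $\gamma=1.5$, $m=500$~MeV and $p_F=420$~MeV, which is a neutron density of $0.33$~fm$^{-3}$. Then $\delta_{\max}=949$~MeV, against $(\gamma-1)m_N=470$~MeV.

At $\delta=900$~MeV we have $d=49.1$~MeV, $E_F-e_1=15.0$~MeV and $Q^2\leq1.71$~GeV$^2$. Equation~\eqref{eq:local} then gives a mean free path of at most $5.4$~km, shorter than $\Rs/2$. Unlike the crust result, this one depends on the composition.

\section{Summary and Conclusions}
\label{sec:conc}

We have bounded the capture of heavy dark matter without choosing an equation of state for the core. For a $1.8\,M_\odot$, 12.5~km star we find:
\begin{itemize}
\item A quark pairing gap does not prevent capture. The pair-breaking rate is given by Eq.~\eqref{eq:pair}, and is comparable to the rate in unpaired matter.
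\item The capture cross section is below $10^{-43}$~cm$^2$ for baryonic, quark and color-superconducting cores alike. This improves the composition-independent sensitivity by a factor of ten.
\item The crust alone captures most Higgsinos with splittings up to 450~MeV. A typical neutron core extends the reach to 900~MeV.
\end{itemize}

These inequalities hold within the mean-field quasiparticle description. Like the capture rates we compare with, they omit collective corrections to the vertex, whose size in dense matter is not controlled. Equation~\eqref{eq:main} is therefore less secure than a crust-only bound. We have not covered crystalline or gapless superconductors, inhomogeneous condensates, or phases without fermionic quasiparticles. Light dark matter and spin-dependent couplings are natural next targets.

\appendix

\section{Pauli Blocking in the Dark Matter Frame}
\label{app:pauli}

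Elastic scattering preserves $E$. Shells that are completely full or empty do not contribute. On any other shell the occupied states form a cap of half-angle $\theta_c$ about $-z$, whose rim is a slice of the Fermi sphere. Label the slice by $w=-p_z/p_F$ in the stellar frame. Then $E=E_w$ and $k_\perp\equiv k\sin\theta_c=p_F\sqrt{1-w^2}$.

Let $A(\theta)$ be the solid angle of the cap that is uncovered when its center is displaced by the scattering angle $\theta$. With $Q=2k\sin(\theta/2)$, Eq.~\eqref{eq:rate} becomes
\begin{equation}
\Gamma=\frac{G_V^2}{8\pi^4}\int dE\,E^2\int_0^{2k}Q\,dQ\;A(\theta)\,H .
\end{equation}
Replacing the cap by its complement leaves $A$ unchanged, so assume $\theta_c\leq\pi/2$. Slice the cap along circles of latitude about the axis of displacement. Each slice spans a longitude $\lambda\leq2\theta_c$, of which $\min(\theta,\lambda)\geq\lambda\min(1,\theta/2\theta_c)$ is uncovered. Using $2(1-\cos\theta_c)\geq\theta_c\sin\theta_c\geq\sin^2\theta_c$,
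\begin{equation}
A\geq2\pi(1-\cos\theta_c)\min\Big(1,\frac{\theta}{2\theta_c}\Big)\geq\pi\sin^2\theta_c\,\min\Big(1,\frac{Q}{2k_\perp}\Big).
\end{equation}
Insert $dE=\gamma vp_F\,dw$ and divide by $\gamma v\,p_F^3/3\pi^2$. This gives Eq.~\eqref{eq:lemma} with $\cG$ replaced by
\begin{equation}
g_w=\int_0^{2k}Q\,dQ\;\frac{E^2-Q^2/4}{k^2}\,F^2(Q)\min\Big(1,\frac{Q}{2k_\perp}\Big).
\end{equation}

It remains to show that $g_w\geq\cG(\Lambda)$ for $k_\perp\leq\Lambda\leq E$.
\begin{itemize}
\item If $k\geq\Lambda$, keep only $Q=2\Lambda t$ with $t\leq1$. Then $(E^2-Q^2/4)/k^2\geq1-t^2$, and the last factor is at least $t$.
\item If $k<\Lambda$, set $Q=2kt$. Then $Q\,dQ/k^2=4t\,dt$ and $E^2-Q^2/4\geq\Lambda^2(1-t^2)$. Also $F(2kt)\geq F(2\Lambda t)$, and the last factor is again at least $t$.
\end{itemize}
Both cases reproduce Eq.~\eqref{eq:G}.

\section{Pair Breaking in Quark Matter}
\label{app:pair}

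A unitary change of color-flavor basis diagonalizes the symmetric gap matrix and leaves the baryon current unchanged. It therefore suffices to treat one self-paired Weyl fermion, and to double the result for the two chiralities. We drop antiparticle channels, which only add to the rate.

Work in the stellar frame. Quasiparticle $j=1,2$ has momentum $p_j$, polar cosine $c_j$ and energy $E_j=(\xi_j^2+\Delta^2)^{1/2}$, with $\xi_j=p_j-p_F$. Its coherence factors satisfy $U_j^2,V_j^2=(1\pm\xi_j/E_j)/2$. The dark matter couples to $J^0-vJ^z$. The density is even under time reversal and the current is odd, so the standard coherence factors~\cite{Tinkham} give the pair creation amplitude
\begin{equation}
\mathcal{A}=(U_1V_2+U_2V_1)\,D-(U_1V_2-U_2V_1)\,J .
\end{equation}
Here $D$ and $J$ are the free matrix elements of $J^0$ and $vJ^z$ between $-{\bf p}_2$ and ${\bf p}_1$. Averaging the helicity traces over azimuth,
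\begin{equation}
|D|^2=\tfrac12(1-c_1c_2),\qquad |J|^2=v^2|D|^2,\qquad {\rm Re}\,D^*J=\tfrac v2(c_1-c_2).
\end{equation}
Per chirality, the golden rule reads
\begin{equation}
\frac\Gamma\gamma=\pi G_q^2\int\frac{d^3p_1\,d^3p_2}{(2\pi)^6}\,|\mathcal{A}|^2\,
\delta\big(E_1+E_2-v(p_1c_1+p_2c_2)+\delta/\gamma\big).
\end{equation}
By symmetry under $1\leftrightarrow2$, we may replace $|\mathcal{A}|^2/2$ by $U_1^2V_2^2|D-J|^2+U_1V_1U_2V_2(|D|^2-|J|^2)$.

\emph{Angular integrals.} Define $a_j,b_j=p_j(1\pm c_j)/2$. Then
\begin{align}
p_1p_2|D-J|^2&=(1-v)^2a_1b_2+(1+v)^2b_1a_2,\nonumber\\
p_1p_2(|D|^2-|J|^2)&=(1-v^2)(a_1b_2+b_1a_2).
\end{align}
The delta function fixes
\begin{equation}
b_1+b_2=\beta\equiv\frac{p_1+p_2}{2}-\frac{E_1+E_2+\delta/\gamma}{2v}.
\end{equation}
Since $E_1+E_2\geq|p_1-p_2|$ and $v<1$, we have $\beta\leq\min(p_1,p_2)$. So $b_1$ ranges over all of $[0,\beta]$, and $\int a_1b_2\,db_1=\beta^2h_1$ with $h_j=p_j/2-\beta/6$. Summing over chiralities,
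\begin{align}
\frac{d\tau_i}{d\ell}=\frac{G_q^2}{2\pi^3v^2}\int_{\beta>0}dp_1dp_2\,\beta^2\Big\{&U_1^2V_2^2\big[(1-v)^2h_1+(1+v)^2h_2\big]\nonumber\\
&+U_1V_1U_2V_2\,(1-v^2)(h_1+h_2)\Big\}.
\end{align}

\emph{Radial integrals.} Put $\xi_j=\Delta\sinh(t_j+\psi)$ with $\tanh\psi=v$, and let $\epsilon_j=\gamma(E_j-v\xi_j)=\Delta\cosh t_j$. Then $\beta$ depends only on $s=\epsilon_1+\epsilon_2$, as stated in the text. The measures are
\begin{equation}
U^2dp=\tfrac\Delta2e^{t+\psi}dt,\qquad V^2dp=\tfrac\Delta2e^{-t-\psi}dt,\qquad UV\,dp=\tfrac\Delta2dt .
\end{equation}
Sum over the sign of each $t_j$. Up to factors $e^{\pm\psi}$, which cancel, the three measures become $\epsilon\,dt$, $\epsilon\,dt$ and $\Delta\,dt$. The corresponding mean values of $\xi$ are $\gamma[v\epsilon+(\epsilon-\Delta^2/\epsilon)]$, $\gamma[v\epsilon-(\epsilon-\Delta^2/\epsilon)]$ and $\gamma v\epsilon$. After symmetrizing in $1\leftrightarrow2$, the integral becomes
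\begin{equation}
\int_0^\infty dt_1\,dt_2\;\beta^2\,\Theta(\beta)\,\big(\epsilon_1\epsilon_2B_0+\Delta^2B_1\big).
\end{equation}
Finally let $t_\pm=(t_1\pm t_2)/2$. Then $s=2\Delta\cosh t_+\cosh t_-$ and $\epsilon_1\epsilon_2+\Delta^2=\Delta^2(\cosh^2t_++\cosh^2t_-)$. Substituting $\tanh t_-=\kappa\sin\varphi$ gives
\begin{equation}
\int_0^\infty dt_1dt_2\,\delta(s-\epsilon_1-\epsilon_2)\,\big\{\epsilon_1\epsilon_2+\Delta^2,\ \Delta^2\big\}
=\Big\{s\,{\sf E}(\kappa),\ \frac{2\Delta^2}{s}{\sf K}(\kappa)\Big\},
\end{equation}
and Eq.~\eqref{eq:pair} follows.

\section{Inelastic Scattering near the Endpoint}
\label{app:inel}

After the spin sum, the vector--axial interference is antisymmetric in its Lorentz indices and drops out of $H$. The axial and magnetic terms are non-negative. The electric term is $G_E^2(E+E')^2/[4EE'(1+Q^2/4m^2)]$. The weak electric form factor of the neutron is, up to small terms, the electric form factor of the proton. Using the standard dipole for it gives Eq.~\eqref{eq:HE}.

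Neutrons of energy $E$ in the dark matter frame occupy a cap with $k(1-\cos\theta_c)=[E_F-e(E)]/\gamma v$, where $e(E)=\gamma(E-vk)$. In the absence of blocking, Eq.~\eqref{eq:rate} therefore gives
\begin{equation}
\frac{d\tau}{d\ell}=\frac{G_V^2}{2\pi^3X}\int_{E_1}^{E_{\max}}dE\;k'E'E\,[E_F-e(E)]\,\langle H\rangle ,
\label{eq:inelexact}
\end{equation}
where $\langle H\rangle$ is the average over final directions. Put $t=E-E_1$. Then $k'E'E\geq mE_1\sqrt{2mt}$. Since $e(E)$ is convex and $e(E_{\max})=E_F$, we also have $E_F-e\geq(E_F-e_1)(1-t/d)$.

\emph{Crust.} The function $H_E$ is convex and decreasing, and the angular mean of $Q^2$ is $2(EE'-m^2)\leq\bar Q^2$. Jensen's inequality then gives $\langle H\rangle\geq H_E(\bar Q^2)$.

At fixed neutron fraction $d\ell=3\ell_0E_F\,dE_F/p_F^2$, and $E_F/p_F^2$ is smallest at the base. In terms of base values,
\begin{equation}
\int d\ell\;[E_F(\ell)-e]_+\;\geq\;\frac{3\ell_0E_F}{2p_F^2}\,(E_F-e)^2 .
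\end{equation}
The remaining integral is $\int_0^d\sqrt t\,(1-t/d)^2dt=16d^{3/2}/105$.

Final states with $E'<\gamma(E_F-vp_F)$ are empty in all directions and at all depths. The others lie in the last $15.1$~MeV of the range of $t$. They carry a fraction at most $\frac{35}{16}(15.1~{\rm MeV}/d)^3<0.01$ of the integral for both rows of Table~\ref{tab}, and we discard them. Doubling for two crossings gives Eq.~\eqref{eq:crust}.

For smaller $\delta$, keep the same final energies. As $E$ is lowered toward $\gamma m$, both $E_F-e(E)$ and $E\,H_E(2EE'-2m^2)$ increase. The bound on Eq.~\eqref{eq:inelexact} therefore only grows.

\emph{Core.} If $\gamma m>E_F$, all final states with $k_z'>0$ are empty. Keep only this hemisphere, and evaluate $H_E$ at the largest momentum transfer, $Q_{\max}^2=(k+k')^2-\delta^2$ at $E=E_{\max}$. With $\int_0^d\sqrt t\,(1-t/d)\,dt=4d^{3/2}/15$,
\begin{equation}
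\frac{d\tau}{d\ell}\geq\frac{G_V^2}{15\pi^3X}\,mE_1\sqrt{2md^3}\,(E_F-e_1)\,H_E(Q^2_{\max}).
\label{eq:local}
\end{equation}

\end{document}
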